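\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G_a^c}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Normalized fractional Choquard equations]
{Positive Normalized Solutions at Wells, Saddles, and Maxima for
Upper-Critical Fractional Choquard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
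\subjclass[2020]{35R11, 35J60, 35B40, 58E05}
\keywords{Fractional Choquard equations; normalized solutions;
semiclassical concentration; relative category}

\begin{abstract}
We construct positive semiclassical solutions of prescribed mass for a
fractional Choquard equation with two $L^2$-supercritical Hartree terms, one
of them upper critical. All dimensions $N>2s$ and all Riesz orders
$0<\alpha<N$ are allowed. The mass must exceed the existence threshold for
autonomous ground states, and we determine exactly when this threshold is
zero. A local well of a continuous potential carries at least as many
solutions as the category of its bottom. For $C^1$ potentials, a relative
category bound also gives solutions at saddle points and local maxima, which
may be degenerate. The height of the concentration set above the infimum of
the potential must be less than a constant determined by the ground level.
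This constant is optimal for all but countably many masses. No uniqueness or
nondegeneracy of ground states is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns positive solutions of the prescribed-mass problem
\begin{equation}\label{eq:main}
\begin{gathered}
(-\Delta)^s u+V(\eps x)u
=\lambda u+(I_\alpha*|u|^p)|u|^{p-2}u+(I_\alpha*|u|^q)|u|^{q-2}u
\quad\text{in }\R^N,\\
\int_{\R^N}|u|^2\,dx=a .
\end{gathered}
\end{equation}
The unknowns are $u\in H^s(\R^N)$ and $\lambda\in\R$, the parameter $\eps>0$
is small, and $I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel.
Our standing hypotheses are
\[
 N\ge1,\quad 0<s<\min\Big\{1,\frac N2\Big\},\quad 0<\alpha<N,\quad
 \frac{N+2s+\alpha}{N}<q<p=\frac{N+\alpha}{N-2s},
\]
and
\[
 V\in C(\R^N)\cap L^\infty(\R^N),\qquad V_*:=\inf_{\R^N}V .
\]

Put $A(u)=\|(-\Delta)^{s/2}u\|_2^2$ and
$B_r(u)=\int_{\R^N}(I_\alpha*|u|^r)|u|^r\,dx$. Without the potential, the
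energy is
\[
 J_0(u)=\frac12A(u)-\frac1{2p}B_p(u)-\frac1{2q}B_q(u).
\]
It tends to $-\infty$ along the dilations
$(\theta\star u)(x)=e^{N\theta/2}u(e^\theta x)$, which preserve the sphere
$S(a)=\{u\in H^s(\R^N):\|u\|_2^2=a\}$. The ground level is
\[
 m_a=\inf_{u\in S(a)}\ \sup_{\theta\in\R}J_0(\theta\star u),
\]
and a ground state is a function $w\in S(a)$ with
$J_0(w)=\sup_\theta J_0(\theta\star w)=m_a$. We denote by $\G$ the set of
nonnegative, radially nonincreasing ground states, and by $-\omega_w$ the
Lagrange multiplier of $w\in\G$.

The survey \cite{Guide} describes the origin and the basic theory of Choquard
equations. The use of dilations in $L^2$-supercritical problems goes back to
Jeanjean \cite{Jeanjean}, and Soave \cite{Soave} extended it to Sobolev
critical growth. Existence results for autonomous fractional Choquard
equations with prescribed mass appear in \cite{LiLuo} for subcritical
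exponents and in \cite{LHM} at the upper critical exponent.

When the frequency is fixed instead of the mass, concentration at saddle
points and maxima without nondegeneracy of the limit problem was obtained for
Schr\"odinger equations in \cite{DF,DPR,BT}. For the subcritical Choquard
equation with $s=1$, Cingolani and Tanaka proved a cup-length bound at wells
\cite{CT1} and treated maxima and saddles \cite{CT2}. A cup-length bound for
fractional Schr\"odinger equations is in \cite{CG}. Secchi \cite{Secchi}
obtained degree and category results for $s=1$ and $\alpha=2$, where the
ground state is nondegenerate. With prescribed mass, category bounds are known
for $L^2$-subcritical Schr\"odinger equations \cite{AT}, and concentrating
solutions were built by Lyapunov--Schmidt reduction in \cite{PPVV}. Zhang, Yao,
and Chen \cite{ZYC} found multi-bump solutions at maxima of a weight for
subcritical Choquard equations with $s=1$.

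The closest result is due to Aikyn, Chen, Ruzhansky, and Yang
\cite[Theorem~1.1]{ACRY}. They assume $N\ge2$, $N>4s$, $\alpha>N-4s$, and
\begin{equation}\label{eq:oldV}
 0=\min V<\liminf_{|x|\to\infty}V(x).
\end{equation}
For every $a>0$ and small $\eps$, they find one pair $\pm u_\eps$ of solutions
of \eqref{eq:main}, concentrating at the global minimum set of $V$. We remove
their restrictions on $N$ and $\alpha$, prove positivity and multiplicity, and
replace global minima by topologically nontrivial critical sets.

As in \cite{ACRY}, we work in a thin tube around the translates of $\G$, where
the critical term causes no loss of compactness. Two further tools are needed,
because the energy is in general not $C^2$ when $q<2$ and $\G$ is not known to
be finite. First, a Hardy inequality bounds the difference quotients of positive
solutions, and this replaces regularity theory. Second, the energy is strongly
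concave along a family of great circles of $S(a)$. Reflecting it about its
maximum on each circle removes the mountain-pass direction and keeps the same
critical points. This is why we obtain the category and not only the
cup-length. A similar reflection is used in numerical saddle search
\cite{GLZ}. Counting solutions through a barycenter is an idea of Benci and
Cerami \cite{BC}, and the multiplier of a barycenter constraint was related to
$\nabla V$ in \cite{DPR}.

Our first result identifies the admissible masses and heights.

\begin{theorem}\label{Thm:aut}
There is $a_*\in[0,\infty)$ such that ground states exist for $a>a_*$ and do
not exist for $0<a<a_*$. Moreover,
\[
 a_*=0\quad\Longleftrightarrow\quad(4s-N)(p-q)<2s .
\]
In particular, $a_*=0$ if $N\ge4s$. For $a>a_*$ the limits
\[
 \kappa_a^\pm:=-2\lim_{b\to a^\pm}\frac{m_b-m_a}{b-a}
\]
exist, and $0<\kappa_a^-\le\omega_w\le\kappa_a^+$ for all $w\in\G$. Outside a
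countable set of masses, $\kappa_a^-=\kappa_a^+$.
\end{theorem}

For $a>a_*$ we consider two alternative conditions on the potential.
\begin{enumerate}
\item[(V1)] There is a bounded open set $\Lambda$ such that
$V_0:=\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$ and
$V_0<V_*+\kappa_a^-$. We put $M=\{x\in\Lambda:V(x)=V_0\}$.
\item[(V2)] $V$ is Lipschitz on $\R^N$ and $C^1$ on an open set $\Lambda$.
There are $g_0,g_1\in C^1(\Lambda)$ such that
$D=\{x\in\Lambda:g_0(x)\ge0,\ g_1(x)\le0\}$ is compact and
$\max_DV<V_*+\kappa_a^-$. At each $x\in D$ with $g_0(x)g_1(x)=0$, some
$e\in\R^N$ satisfies
\begin{equation}\label{eq:block}
 e\cdot\nabla V(x)>0,\qquad e\cdot\nabla g_i(x)>0\quad\text{whenever }g_i(x)=0.
\end{equation}
We put $D^-=D\cap\{g_0=0\}$ and $M=\{x\in D:\nabla V(x)=0\}$, and require
that $V(M)$ have measure zero.
\end{enumerate}
In (V2), $D$ is an isolating block for a descending flow of $V$, with exit set
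$D^-$. The condition on $V(M)$ holds if $V$ has finitely many critical values
on $D$, and by Sard's theorem if $V\in C^N(\Lambda)$.

Let $M_\delta=\{x:\dist(x,M)\le\delta\}$. For compact sets $D_0,D^-\subset D$,
the relative category $\cat_{D,D^-}(D_0)$ (compare \cite{FW}) is the least $k$
for which $D_0$ has a relatively open cover $U_0,\dots,U_k$ of the following
kind. The sets $U_1,\dots,U_k$ are contractible in $D$. The set $U_0$ contains
$D_0\cap D^-$ and can be deformed in $D$ into $D^-$ with $D_0\cap D^-$ kept
fixed. For $D^-=\emptyset$ this is the Lusternik--Schnirelmann category
$\cat_D(D_0)$.

We can now state the main theorem.

\begin{theorem}\label{Thm:main}
Let $a>a_*$ and assume \textnormal{(V1)} or \textnormal{(V2)}. For every
$\delta>0$ there is $\eps_\delta>0$ such that, for $0<\eps<\eps_\delta$,
problem \eqref{eq:main} has at least
\[
 \cat_{M_\delta}(M)\ \text{ under \textnormal{(V1)}},\qquad
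 \cat_{D,D^-}(D)\ \text{ under \textnormal{(V2)}}
\]
distinct weak solutions $(u,\lambda)$ with $u>0$ almost everywhere and
$\lambda<V_*$. For each of them there are $z\in\R^N$ and $w\in\G$ with
\begin{equation}\label{eq:conc}
 \|u(\cdot+z)-w\|_{H^s}+|\lambda-V(\eps z)+\omega_w|+\dist(\eps z,M)<\delta .
\end{equation}
\end{theorem}

Since $\G$ is compact, letting $\delta\to0$ slowly as $\eps\to0$ gives
convergence of the translated solutions along subsequences. Under the
hypotheses of \cite{ACRY} we have $a_*=0$, and \eqref{eq:oldV} implies (V1)
for every $a>0$, with $\Lambda$ a large ball and $V_0=V_*=0$. Thus
Theorem~\ref{Thm:main} contains \cite[Theorem~1.1]{ACRY}.

\begin{corollary}\label{Cor}
Let $a>a_*$, and let $V$ be Lipschitz on $\R^N$ and $C^1$ near a nonempty
compact set $M$. Suppose that $M$ is the whole critical set of $V$ in a
neighborhood of $M$, and that $V=V_0<V_*+\kappa_a^-$ on $M$. For every
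$\delta>0$ and all small $\eps$, the number of positive solutions satisfying
\eqref{eq:conc} is at least
\begin{enumerate}
\item[(i)] one, if $M$ is a point with a nontrivial critical group, for
example a nondegenerate critical point of any index;
\item[(ii)] one plus the \v Cech cup-length of $M$ over a field, if $V<V_0$ at
all points near $M$ and outside $M$.
\end{enumerate}
\end{corollary}

The last result shows that the height bound is optimal whenever
$\kappa_a^-=\kappa_a^+$.

\begin{theorem}\label{Thm:sharp}
Let $a>a_*$, $\eps_n\to0$, and let $u_n\ge0$ solve \eqref{eq:main} with
$\eps=\eps_n$. If $u_n(\cdot+z_n)\to w\in\G$ in $H^s(\R^N)$ and
$\eps_nz_n\to y$, then $V(y)\le V_*+\kappa_a^+$.
\end{theorem}

We do not decide the borderline mass $a=a_*>0$, or the heights
$V(y)-V_*\in[\kappa_a^-,\kappa_a^+]$.

The inequalities and difference-quotient estimates are collected in
Section~\ref{Sec2}. Theorem~\ref{Thm:aut} is proved in Section~\ref{Sec3}.
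The reflected energy is built in Section~\ref{Sec4}, and the remaining results
are proved in Section~\ref{Sec5}.

\section{Preliminaries}\label{Sec2}

All functions are real, and integrals without a domain are over $\R^N$. We
write $\|u\|^2=A(u)+\|u\|_2^2$, $T_yu=u(\cdot-y)$, and $2_s^*=2N/(N-2s)$. The
exponent $r$ is always $p$ or $q$, and
\[
 \tau=\frac{2N}{N+\alpha},\qquad \ell=\ell_r=r\tau\in(2,2_s^*].
\]
By the Hardy--Littlewood--Sobolev (HLS) inequality, convolution with
$I_\alpha$ is bounded from $L^\tau$ to $L^{\tau'}$. Set
\[
 \beta=\frac{Nq-N-\alpha}{2s}\in(1,q),\qquad \gamma=\frac\beta q,\qquad
 \nu=q-\beta=\frac{(N-2s)(p-q)}{2s}.
\]

To obtain positive solutions, \emph{from now on we replace $|u|$ by
$u_+=\max\{u,0\}$ in the Hartree terms}. Thus
\[
 \phi_r(u)=I_\alpha*u_+^r,\qquad B_r(u)=\int\phi_r(u)u_+^r,\qquad
 \cN=\sum_r\frac{B_r}{2r},\qquad J_0=\frac12A-\cN .
\]
With either convention, replacing $u$ by $|u|$ does not increase
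$J_0(\theta\star u)$. Hence $m_a$, its attainment, and $\G$ are unchanged. The
derivative $\cN'(u)=\sum_r\phi_r(u)u_+^{r-1}$, like each $B_r'$, is bounded and
uniformly continuous on bounded subsets of $H^s$. The HLS, H\"older, and
Sobolev inequalities give
\begin{equation}\label{eq:GN}
 B_q(u)\le C\|u\|_{\ell_q}^{2q}\le C\|u\|_{2_s^*}^{2\beta}\|u\|_2^{2\nu}
 \le CA(u)^\beta\|u\|_2^{2\nu}.
\end{equation}

\begin{lemma}\label{Lem:sob}
Let $U(x)=(1+|x|^2)^{-(N-2s)/2}$ and $\mathcal S_\alpha=A(U)/B_p(U)^{1/p}$.
There is $c>0$ such that, for all $u\in H^s$,
\[
 A(u)-\mathcal S_\alpha B_p(u)^{1/p}\ge
 c\inf_{\mu\in\R,\ t>0,\ y\in\R^N}A\bigl(u-\mu U(t(\cdot-y))\bigr).
\]
\end{lemma}

\begin{proof}
By \cite{Lieb}, $U^p$ is extremal for the HLS inequality and $U$ is extremal
for the sharp Sobolev inequality $S\|u\|_{2_s^*}^2\le A(u)$. Hence
$\mathcal S_\alpha B_p(u)^{1/p}\le S\|u\|_{2_s^*}^2$. The stated lower bound
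for $A(u)-S\|u\|_{2_s^*}^2$ is the main theorem of \cite{CFW}.
\end{proof}

\begin{lemma}\label{Lem:split}
Let $u_n\rightharpoonup u$ in $H^s$. Then:
\begin{enumerate}
\item[(i)] $G_nu_n\to Gu$ in $L^\tau$ whenever $G_n\to G$ in $L^{\ell/(r-1)}$;
\item[(ii)] $B_r(u_n)=B_r(u)+B_r(u_n-u)+o(1)$;
\item[(iii)] $\cN'(u_n)\rightharpoonup\cN'(u)$ in $H^{-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u_n\to u$ almost everywhere. For (i), approximate $G$ by
bounded functions with compact support and use H\"older's inequality and
Rellich's theorem, noting that $\tau<2$. For (ii), we argue as in
\cite[Lemma~2.4]{MVS}. The Brezis--Lieb argument, based on
$|(x+y)_+^r-x_+^r|\le\epsilon|x|^r+C_\epsilon|y|^r$, gives
$(u_n)_+^r-(u_n-u)_+^r\to u_+^r$ in $L^\tau$. Also
$(u_n-u)_+^r\rightharpoonup0$ in $L^\tau$, so (ii) follows from HLS. For
(iii), $\phi_r(u_n)\rightharpoonup\phi_r(u)$ in $L^{\tau'}$, and
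$(u_n)_+^{r-1}\to u_+^{r-1}$ in $L^\tau_{\rm loc}$ because $\ell/(r-1)>\tau$.
This gives convergence on $C_c^\infty$, which is dense.
\end{proof}

The next inequality is a form of the ground-state representation \cite{FS}.

\begin{lemma}\label{Lem:hardy}
Let $W\in L^\infty$ and let $u\in H^s\setminus\{0\}$ solve
$(-\Delta)^su+Wu=\cN'(u)$. If $\inf W>0$, then $u\ge0$. If $u\ge0$, then $u>0$
almost everywhere and
\begin{equation}\label{eq:hardy}
 \sum_r\int\phi_r(u)u^{r-2}\varphi^2\le A(\varphi)+\int W\varphi^2
 \qquad(\varphi\in H^s).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by testing with $\min\{u,0\}$. If $u\ge0$, then
$((-\Delta)^s+C)u\ge u$ for large $C$. The resolvent has a strictly positive
kernel, so $u>0$. For $\varphi\in C_c^\infty$ and $v=u+\epsilon$ with
$\epsilon>0$, we have $\varphi^2/v\in H^s$ and
\[
 (v(x)-v(y))\Big(\frac{\varphi(x)^2}{v(x)}-\frac{\varphi(y)^2}{v(y)}\Big)
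 \le(\varphi(x)-\varphi(y))^2 .
\]
Test the equation with $\varphi^2/v$, use the double-integral form of $A$, and
let $\epsilon\downarrow0$. Density and Fatou's lemma extend the result to
$H^s$.
\end{proof}

For positive $w\in H^s$, the formal second derivative of $\cN$ is
\[
 \cH_w(\psi)=\sum_r\Big[r\int\bigl(I_\alpha*(w^{r-1}\psi)\bigr)w^{r-1}\psi
 +(r-1)\int\phi_r(w)w^{r-2}\psi^2\Big]\in[0,\infty].
\]
Let $\cH_w^{\rm sing}(\psi)=\sum_{r<2}(r-1)\int\phi_r(w)w^{r-2}\psi^2$, and let
$\cH_w^{\rm reg}(\psi)$ be the sum of the remaining terms.

\begin{lemma}\label{Lem:secant}
Let $u_n,v_n\to w$ in $H^s$ with $w>0$. Suppose that $u_n-v_n=h_n\psi_n$,
where $h_n\in\R\setminus\{0\}$ and $\psi_n\rightharpoonup\psi$ in $H^s$. Put
$\Delta_n=h_n^{-1}(\cN'(u_n)-\cN'(v_n))[\psi_n]$. Then:
\begin{enumerate}
\item[(i)] $\liminf\Delta_n\ge\cH_w(\psi)$;
\item[(ii)] if $u_n,v_n>0$ and $\psi=0$, then
$\Delta_n\le\frac12\cH^{\rm sing}_{u_n}(\psi_n)
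+\frac12\cH^{\rm sing}_{v_n}(\psi_n)+o(1)$;
\item[(iii)] if $u_n\ge c_nv_n>0$ with constants $c_n\to1$, then
$\Delta_n\le(1+o(1))\cH_{v_n}(\psi_n)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $u_n$, $v_n$, $\psi_n$,
$\phi_r(u_n)$, and $\phi_r(v_n)$ converge almost everywhere. Let $k_r(x,y)$ be
the mean of $(r-1)t^{r-2}\mathbf1_{\{t>0\}}$ on the segment between $x$ and
$y$, and put $\mu_{r,n}=\min\{\phi_r(u_n),\phi_r(v_n)\}$. Then
\[
 \frac{\phi_r(u_n)(u_n)_+^{r-1}-\phi_r(v_n)(v_n)_+^{r-1}}{h_n}
 =rG_n\,I_\alpha*(\overline G_n\psi_n)+\mu_{r,n}k_r(u_n,v_n)\psi_n .
\]
Here $G_n=(u_n)_+^{r-1}$ where $\phi_r(u_n)\ge\phi_r(v_n)$, and
$G_n=(v_n)_+^{r-1}$ elsewhere. The function $\overline G_n$ lies between these
two powers and comes from the mean value theorem for $t_+^r$. Both $G_n$ and
$\overline G_n$ tend to $w^{r-1}$ in $L^{\ell/(r-1)}$, so
Lemma~\ref{Lem:split}(i) applies to the first term tested with $\psi_n$.

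If $r\ge2$, then $\mu_{r,n}k_r(u_n,v_n)\to(r-1)\phi_r(w)w^{r-2}$ in
$L^{(\ell/2)'}$, because $1/\tau'+(r-2)/\ell=1-2/\ell$. Also
$\psi_n^2\rightharpoonup\psi^2$ in $L^{\ell/2}$. Therefore
\[
 \Delta_n=\cH_w^{\rm reg}(\psi)
 +\sum_{r<2}\int\mu_{r,n}k_r(u_n,v_n)\psi_n^2+o(1).
\]
In the same way, $\cH^{\rm reg}_{v_n}(\psi_n)\to\cH_w^{\rm reg}(\psi)$ if
$v_n>0$. Fatou's lemma gives (i). For $r<2$ and $x,y>0$, convexity of
$t^{r-2}$ gives $k_r(x,y)\le\frac{r-1}2(x^{r-2}+y^{r-2})$, which yields (ii)
and (iii).
\end{proof}

\begin{lemma}\label{Lem:lip}
Let $W_n\to W$ in $L^\infty$ with $\inf W>0$, and let $0\ne h_n\to0$. Suppose
that $u_n,v_n,w$ are positive, that $u_n,v_n\to w$ in $H^s$, and that:
\begin{enumerate}
\item[(a)] $u_n$ and $v_n$ satisfy \eqref{eq:hardy} with the right side
multiplied by constants tending to $1$;
\item[(b)] $((-\Delta)^s+W_n)(u_n-v_n)=\cN'(u_n)-\cN'(v_n)+O(|h_n|)$ in
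$H^{-s}$;
\item[(c)] $\int(u_n-v_n)\varphi=O(|h_n|)$ for each $\varphi\in C_c^\infty$.
\end{enumerate}
Then $\|u_n-v_n\|=O(|h_n|)$.
\end{lemma}

\begin{proof}
Let $d_n^2=A(u_n-v_n)+\int W(u_n-v_n)^2$, and suppose that $d_n/|h_n|\to\infty$
along a subsequence. By (c), $\psi_n=(u_n-v_n)/d_n\rightharpoonup0$. Test (b)
with $\psi_n/d_n$. Lemma~\ref{Lem:secant}(ii) and (a) give
\[
 1+o(1)=d_n^{-1}(\cN'(u_n)-\cN'(v_n))[\psi_n]\le\vartheta+o(1),
\]
where $\vartheta$ is the largest $r-1$ with $r<2$, or $0$ if there is no such
$r$. This is impossible because $\vartheta<1$.
\end{proof}

\begin{lemma}\label{Lem:transl}
Let $W$ be bounded and Lipschitz with $\inf W>0$. If $u\in H^s\setminus\{0\}$
solves $(-\Delta)^su+Wu=\cN'(u)$, then $\int u^2\nabla W=0$.
\end{lemma}

\begin{proof}
Fix a coordinate vector $e$ and $0\ne h_n\to0$. The function $u_n=T_{h_ne}u$
solves the equation with potential $T_{h_ne}W=W+O(|h_n|)$.
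Lemmas~\ref{Lem:hardy} and~\ref{Lem:lip}, with $v_n=u$, give
$\|u_n-u\|=O(|h_n|)$. Since $u$ is a critical point of the $C^1$ functional
$I(v)=J_0(v)+\frac12\int Wv^2$,
\[
 \frac12\int\bigl(W(x+h_ne)-W(x)\bigr)u^2=I(u_n)-I(u)=o(|h_n|).
\]
Divide by $h_n$ and apply dominated convergence.
\end{proof}

\section{The autonomous problem}\label{Sec3}

Following the notation of \cite{ACRY}, set
\[
 P_0(u)=A(u)-B_p(u)-\gamma B_q(u),\qquad
 \mathcal P_a=\{u\in S(a):P_0(u)=0\},
\]
\[
 K(u)=J_0(u)-\frac{P_0(u)}{2\beta}
 =\frac{\beta-1}{2\beta}A(u)+\Big(\frac1{2\beta}-\frac1{2p}\Big)B_p(u).
\]

\subsection{Fiber maps and the mass threshold}

The dilation $\theta\star{}$ multiplies $A$, $B_p$, and $B_q$ by
$e^{2s\theta}$, $e^{2sp\theta}$, and $e^{2s\beta\theta}$. Hence
$\frac d{d\theta}J_0(\theta\star u)=sP_0(\theta\star u)$. If $u_+\ne0$, this
derivative has exactly one zero, where it changes from positive to negative.
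So $m_a=\inf_{\mathcal P_a}J_0$, and the ground states are the minimizers on
$\mathcal P_a$. Since $K(\theta\star u)$ is strictly increasing in $\theta$,
\begin{equation}\label{eq:K}
 u\in S(b),\quad P_0(u)\le0\quad\Longrightarrow\quad K(u)\ge m_b,
\end{equation}
with equality only if $u$ is a ground state of mass $b$.

For $u_+\ne0$ define
\[
 \fd(u)=1-\frac{\mathcal S_\alpha^pB_p(u)}{A(u)^p}\in[0,1),\qquad
 \fg(u)=\frac{B_q(u)}{A(u)^\beta\|u\|_2^{2\nu}}\in(0,C].
\]
These quotients are invariant under translations, dilations, and
multiplication by positive constants. For $x\in[0,1]$ and $y\ge0$ with
$(x,y)\ne(1,0)$, let
\[
 \Phi(x,y)=\max_{t>0}\Big\{\frac t2-\frac{1-x}{2p}\mathcal S_\alpha^{-p}t^p
 -\frac y{2q}t^\beta\Big\}.
\]
Taking $t=A(\theta\star u)$ as the variable, we get
$\max_\theta J_0(\theta\star u)=\Phi(\fd(u),a^\nu\fg(u))$ for $u\in S(a)$.
Therefore
\begin{equation}\label{eq:mPhi}
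 m_a=\inf\{\Phi(\fd(u),a^\nu\fg(u)):u\in H^s,\ u_+\ne0\}.
\end{equation}
The maximizer $t$ is unique and nondegenerate. Thus $\Phi$ is smooth,
$\partial_x\Phi>0$, and $\partial_y\Phi=-t^\beta/(2q)<0$. At the origin the
maximizer is $A_*=\mathcal S_\alpha^{p/(p-1)}$ and the value is
$c_H=\frac{p-1}{2p}A_*$. Inserting $t=A_*$ gives
\begin{equation}\label{eq:tangent}
 \Phi(x,y)\ge c_H+c_1x-c_2y,\qquad\text{where }(c_1,-c_2)=\nabla\Phi(0,0).
\end{equation}

By \eqref{eq:mPhi}, $m_a$ is nonincreasing and tends to $0$ as $a\to\infty$,
and
\begin{equation}\label{eq:strict}
 m_b\text{ is attained and }a>b\quad\Longrightarrow\quad m_a<m_b .
\end{equation}
We define $a_*=\inf\{a>0:m_a<c_H\}<\infty$.

\begin{lemma}\label{Lem:threshold}
For $0<a<a_*$, the level $m_a$ equals $c_H$ and is not attained. Moreover,
$a_*=0$ if and only if $(4s-N)(p-q)<2s$.
\end{lemma}

\begin{proof}
Put $k=N-2s$. The last inequality is equivalent to $(4s-N)\nu<k$.

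For $R\ge2$ let $u_R=(U-(1+R^2)^{-k/2})_+$. Then $A(u_R)\le A(U)$ and
$0\le U-u_R\le R^{-k}$. Since $\phi_p(U)U^{p-1}\le C(1+|x|)^{-N-2s}$,
\[
 B_p(U)-B_p(u_R)\le2pR^{-k}\int\phi_p(U)U^{p-1}\le CR^{-k}.
\]
Hence $\fd(u_R)\le CR^{-k}$, and \eqref{eq:mPhi} gives $m_a\le c_H$ for all
$a$. With \eqref{eq:strict}, this proves the first assertion.

We also have $B_q(u_R)\ge B_q(u_2)$ and
$\|u_R\|_2^2\le CR^{(4s-N)_+}\log R$. If $(4s-N)\nu<k$, it follows that
$R^k\fg(u_R)\to\infty$. Given $a>0$, fix $L>Cc_1/c_2$. For large $R$,
\[
 m_a\le\Phi(CR^{-k},LR^{-k})=c_H+(Cc_1-Lc_2+o(1))R^{-k}<c_H .
\]
Thus $a_*=0$.

Now let $(4s-N)\nu\ge k$, so that $N<4s$. We claim that
\begin{equation}\label{eq:gd}
 \fg(u)\le C\fd(u)\qquad(u\in H^s,\ u_+\ne0).
\end{equation}
By \eqref{eq:tangent}, this gives $m_a\ge c_H$ for small $a$, and so $a_*>0$.

Since $\fg$ is bounded, we may assume that $\fd=\fd(u)$ is small. We have
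$\fd>0$, because the extremals in Lemma~\ref{Lem:sob} are not in $L^2$ when
$N<4s$. By that lemma and the invariances, we may assume
\[
 A(u)=1,\qquad \|u-\mu U\|_{2_s^*}\le C\fd^{1/2},\qquad C^{-1}\le|\mu|\le C .
\]
Define $R$ by $\fd=(LR)^{-k}$, with $L$ a large constant; then $R\ge2$ for
small $\fd$. H\"older's inequality on $\{|x|<R\}$ gives
\[
 \|u\|_2\ge|\mu|\,\|U\|_{L^2(|x|<R)}-CR^s\fd^{1/2}
 \ge(c-CL^{-k/2})R^{(4s-N)/2}.
\]
Fix $L$ so that the last bracket is at least $c/2$. The function
$f=u-\mu U\mathbf1_{\{|x|<R\}}$ satisfies $\|f\|_{2_s^*}\le C\fd^{1/2}$ and
$\|f\|_2\le C\|u\|_2$. By \eqref{eq:GN},
\[
 \fg(u)\le C\fd^\beta+CR^{-(4s-N)\nu}\|U\|_{L^{\ell_q}(|x|<R)}^{2q}.
\]
If $k\ell_q>N$, the last norm is bounded, and the last term is at most
$CR^{-k}$. Otherwise the last term is at most
\[
 CR^{N+\alpha-2qk-(4s-N)\nu}(\log R)^2=CR^{-k\beta}(\log R)^2\le CR^{-k},
\]
where we used $N+\alpha=2s\nu+qk$ and $\beta>1$. This proves \eqref{eq:gd}.
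\end{proof}

\subsection{Ground states and dependence on the mass}

The next proof adapts \cite[Lemma~3.8]{ACRY} to our range of exponents.

\begin{lemma}\label{Lem:gs}
Let $a>a_*$. Then $\G$ is nonempty and compact in $H^s$, and every minimizer
of $J_0$ on $\mathcal P_a$ is a translate of an element of $\G$. Each
$w\in\G$ is positive and satisfies
\begin{equation}\label{eq:gs}
 (-\Delta)^sw+\omega_ww=\cN'(w),\qquad a\omega_w=(1-\gamma)B_q(w).
\end{equation}
The numbers $\fg(w)$ and $\omega_w$ have positive lower bounds, locally
uniformly in $a>a_*$.
\end{lemma}

\begin{proof}
On $\mathcal P_a$ we have $A\le C(A^p+a^\nu A^\beta)$. Together with
\eqref{eq:tangent}, this gives
\begin{equation}\label{eq:lower}
 A(u)\ge c,\qquad c_2a^\nu\fg(u)\ge c_H-J_0(u)\qquad(u\in\mathcal P_a),
\end{equation}
with $c>0$ locally uniform in $a$. Replacing $u$ by the symmetric decreasing
rearrangement $|u|^*$ does not increase $A$ \cite{AL} and does not decrease
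$B_r$ \cite[Theorem~3.7]{LiebLoss}. Hence there is a minimizing sequence
$(u_n)\subset\mathcal P_a$ of nonnegative, radially nonincreasing functions.
We show that every such sequence has a convergent subsequence.

The sequence is bounded, since $J_0=K$ on $\mathcal P_a$. Assume
$u_n\rightharpoonup u$ and put $r_n=u_n-u$. The bound $u_n^2\le Ca|x|^{-N}$
and Rellich's theorem give $r_n\to0$ in $L^{\ell_q}$. By \eqref{eq:lower} and
$m_a<c_H$, we have $u\ne0$. Along a subsequence, $A(r_n)\to L_A$ and
$B_p(r_n)\to L_B$. Lemma~\ref{Lem:split} yields
\[
 P_0(u)=L_B-L_A,\qquad m_a=K(u)+\lim K(r_n).
\]
If $P_0(u)>0$, then $L_B>L_A\ge\mathcal S_\alpha L_B^{1/p}$. Both limits then
exceed $A_*$, and $\lim K(r_n)\ge c_H>m_a$, which is impossible. So
$P_0(u)\le0$, and \eqref{eq:K} gives $K(u)\ge m_b\ge m_a$ with
$b=\|u\|_2^2\le a$. It follows that $L_A=0$, that $m_b=m_a$, and that $u$ is a
ground state of mass $b$. By \eqref{eq:strict}, $b=a$. Thus $u_n\to u$ in
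$H^s$, and $\G$ is nonempty and compact.

Let $w$ be any minimizer. Strict monotonicity of $\Phi$ forces
$B_q(|w|^*)=B_q(|w|)=B_q(w)$. The second equality gives $w\ge0$. Since
$I_\alpha$ is strictly radially decreasing, the first equality and the strict
Riesz inequality \cite[Theorem~3.9]{LiebLoss} show that $w$ is a translate of
$w^*$.

On $S(a)$, both $\Phi(\fd,a^\nu\fg)$ and $\Phi(\fd,a^\nu\fg)-J_0$ are $C^1$
near $w$ and minimal at $w$. So $w$ is a critical point of $J_0|_{S(a)}$.
Testing its equation with $w$ and using $P_0(w)=0$ gives \eqref{eq:gs}.
Positivity follows from Lemma~\ref{Lem:hardy}, and the lower bounds from
\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:aut}]
By Lemmas~\ref{Lem:threshold} and~\ref{Lem:gs}, only the claims on
$\kappa_a^\pm$ remain. Let $a,b$ lie in a compact interval
$I\subset(a_*,\infty)$, and let $w\in\G$. The function
$b\mapsto\Phi(\fd(w),b^\nu\fg(w))$ lies above $m_b$ and equals $m_a$ at $b=a$.
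Its derivative there is $-\nu B_q(w)/(2qa)=-\omega_w/2$. Its second derivative
is bounded in terms of $I$, because $c\le\fg(w)\le C$. Hence
\begin{equation}\label{eq:semiconc}
 m_b\le m_a-\frac{\omega_w}2(b-a)+C_I(b-a)^2 .
\end{equation}
So $m_b-C_Ib^2$ has an upper supporting line at every point of $I$, and is
concave. Its one-sided derivatives exist in the interior and agree outside a
countable set. Letting $b\to a^\pm$ in \eqref{eq:semiconc} gives
$\kappa_a^-\le\omega_w\le\kappa_a^+$. Finally, exchange $a$ and $b$ in
\eqref{eq:semiconc} and let $b\uparrow a$. The lower bound for the multipliers
in Lemma~\ref{Lem:gs} gives $\kappa_a^->0$.
\end{proof}

\subsection{A uniformly negative direction}

Fix $a>a_*$ for the rest of the paper. For $w\in\G$ and $\theta\ne0$, set
\[
 \mathcal Q_w(\psi)=A(\psi)+\omega_w\|\psi\|_2^2-\cH_w(\psi),\qquad
 \psi_{\theta,w}=\frac{\theta\star w-w}{\theta}.
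\]
By \eqref{eq:hardy} and HLS, the quadratic forms $\cH_w$ and $\mathcal Q_w$ are
bounded on $H^s$, uniformly in $w\in\G$.

\begin{lemma}\label{Lem:neg}
There are $c,C>0$ such that, for all $w\in\G$ and all $\theta<0$ close to $0$,
\[
 \|\psi_{\theta,w}\|\le C,\qquad P_0'(w)[\psi_{\theta,w}]\le-c,\qquad
 \mathcal Q_w(\psi_{\theta,w})\le-c .
\]
\end{lemma}

\begin{proof}
By compactness, it suffices to consider $\theta_n\uparrow0$ and $v_n\to w$ in
$\G$. Put $u_n=\theta_n\star v_n$, $\omega_n=\omega_{v_n}$, and
$\psi_n=\psi_{\theta_n,v_n}$. The function $u_n$ is a critical point of
$u\mapsto J_0((-\theta_n)\star u)+\frac{\omega_n}2\|u\|_2^2$. Expanding the
three exponential factors gives
\begin{equation}\label{eq:dil}
 ((-\Delta)^s+\omega_n)u_n-\cN'(u_n)=s\theta_nP_0'(u_n)+O(\theta_n^2)
 \quad\text{in }H^{-s}.
\end{equation}
This and \eqref{eq:gs} give hypothesis (b) of Lemma~\ref{Lem:lip}, with
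$h_n=\theta_n$ and $W_n=\omega_n$. Hypothesis (a) follows by rescaling
\eqref{eq:hardy}, and (c) by moving the dilation onto the test function. So
$(\psi_n)$ is bounded, and we may assume that it converges weakly.

Since $P_0$ is $C^1$, both $P_0'(v_n)[\psi_n]$ and $P_0'(u_n)[\psi_n]$ differ
by $o(1)$ from $(P_0(u_n)-P_0(v_n))/\theta_n$. This quotient tends to
\[
 -\sigma_w:=-2s\bigl((p-1)B_p(w)+\gamma(\beta-1)B_q(w)\bigr)
 \le-2s(\beta-1)\min_{\G}A<0 .
\]
Subtract the equation for $v_n$ from \eqref{eq:dil} and test with
$\psi_n/\theta_n$. With $\Delta_n$ as in Lemma~\ref{Lem:secant}, we get
\[
 A(\psi_n)+\omega_n\|\psi_n\|_2^2-\Delta_n\longrightarrow-s\sigma_w .
\]
Because $\theta_n<0$ and $v_n$ is radially nonincreasing,
$u_n\ge e^{N\theta_n/2}v_n$. Lemma~\ref{Lem:secant}(iii) therefore gives
$\limsup\mathcal Q_{v_n}(\psi_n)\le-s\sigma_w$.
\end{proof}

\section{The nonautonomous problem}\label{Sec4}

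In this section we fix a bounded open set $\Omega\subset\R^N$ and $\sigma>0$
with
\begin{equation}\label{eq:Omega}
 \max_{\overline\Omega}V\le V_*+\kappa_a^--3\sigma .
\end{equation}
Set
\[
 J_\eps(u)=J_0(u)+\frac12\int V(\eps x)u^2,\qquad
 \lambda_\eps(u)=\frac1aJ_\eps'(u)[u].
\]
The symbol $\dd$ denotes differentiation on $S(a)$, whose tangent space at $u$
is $\{\varphi\in H^s:\int u\varphi=0\}$.

\subsection{Barycenter and great circles}

For $u\ne0$, define $z(u)\in\R^N$ by
\[
 \int\zeta_ju^2=0,\qquad \zeta_j(x)=\tanh(x_j-z_j(u)),\qquad 1\le j\le N .
\]
By monotonicity and the implicit function theorem, $z$ is well defined and
smooth, with
\begin{equation}\label{eq:dz}
 z_j'(u)[\varphi]=\frac2{b_j(u)}\int\zeta_ju\varphi,\qquad
 b_j(u)=\int u^2\,\partial_j\zeta_j>0 .
\end{equation}
Also $z(T_yu)=z(u)+y$, and $z=0$ on $\G$. The functions
$u,\zeta_1u,\dots,\zeta_Nu$ belong to $H^s$, depend smoothly on $u$, and are
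linearly independent. Put
\[
 \widetilde u=T_{-z(u)}u,\qquad d_a(u)=\dist_{H^s}(\widetilde u,\G),\qquad
 \pi_\eps(u)=\eps z(u),
\]
\[
 \sU_\eps(\rho)=\{u\in S(a):d_a(u)<\rho,\ \pi_\eps(u)\in\Omega\}.
\]
Since $\G$ is compact, for small $d_a(u)$ we have
\begin{equation}\label{eq:gram}
 c|\mu|\le\Big\|\sum_j\mu_j\zeta_ju\Big\|_2
 \le\Big\|\sum_j\mu_j\zeta_ju\Big\|\le C|\mu|,\qquad
 \|\mu\cdot\dd z(u)\|\ge c|\mu|\qquad(\mu\in\R^N).
\end{equation}

Suppose that $\eps_n\to0$, $\rho_n\to0$, and $u_n\in\sU_{\eps_n}(\rho_n)$.
Along a subsequence, $\widetilde u_n\to w\in\G$ and
$\pi_{\eps_n}(u_n)\to y\in\overline\Omega$. The translated potentials
$V(\eps_nx+\pi_{\eps_n}(u_n))$ are uniformly bounded and tend to $V(y)$
pointwise. Hence, whenever $\|v_n-u_n\|\to0$,
\begin{equation}\label{eq:limit}
 J_{\eps_n}(v_n)\to m_a+\frac a2V(y),\qquad
 J_{\eps_n}'(v_n)-(V(y)-\omega_w)v_n\to0\quad\text{in }H^{-s}.
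\end{equation}

\begin{lemma}\label{Lem:X}
For some $\rho_1>0$ there is a smooth map $X:\{u\in S(a):d_a(u)<\rho_1\}\to
S(a)$ which is bounded in $H^s$, has bounded derivative, and commutes with
translations. It satisfies
\[
 \int uX(u)=0,\qquad \dd z(u)[X(u)]=0,
\]
and, for some $c_0>0$ and all $w\in\G$,
\[
 P_0'(w)[X(w)]\le-2c_0,\qquad \mathcal Q_w(X(w))\le-2c_0 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_R$ be the Fourier multiplier $\mathbf1_{\{|\xi|\le R\}}$. For
$\theta<0$, put $Lu=\theta^{-1}\Pi_R(\theta\star u-u)$. Then
$L=\Pi_{R'}L\Pi_{R'}$ with $R'=e^{-\theta}R$, so $y\mapsto T_yLT_{-y}$ is
smooth in operator norm. Let $X_1(u)$ be the component of
$T_{z(u)}LT_{-z(u)}u$ which is $L^2$-orthogonal to
$u,\zeta_1u,\dots,\zeta_Nu$. The map $X_1$ is smooth and commutes with
translations.

For $w\in\G$, the function $Lw$ is radial and $\zeta_jw$ is odd in $x_j$.
Hence $X_1(w)=Lw-a^{-1}(\int wLw)\,w$. Moreover,
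$\int w\psi_{\theta,w}=-\frac\theta2\|\psi_{\theta,w}\|_2^2=O(|\theta|)$.
Choosing first $|\theta|$ small and then $R$ large, we can make
$\sup_{w\in\G}\|X_1(w)-\psi_{\theta,w}\|$ as small as we wish. By
Lemma~\ref{Lem:neg}, $P_0'(w)[X_1(w)]$ and $\mathcal Q_w(X_1(w))$ are then
uniformly negative. Take $X=\sqrt a\,X_1/\|X_1\|_2$. The bounds near $\G$ follow
from compactness, and they extend to the tube by translation.
\end{proof}

Define
\[
 \Theta(t,u)=u\cos t+X(u)\sin t\in S(a),\qquad f_u(t)=J_\eps(\Theta(t,u)).
\]
Using \eqref{eq:GN}, Lemma~\ref{Lem:sob}, and the definition of $\kappa_a^-$,
choose $\rho_0\in(0,\sqrt a)$ such that
\begin{align}
 B_p(v)+B_q(v)&\le\tfrac12A(v)&&\text{if }\|v\|\le2\rho_0,\label{eq:small}\\
 m_{a-b}&\ge m_a+\tfrac12(\kappa_a^--\sigma)b&&\text{if }0\le b\le\rho_0^2 .
 \label{eq:slope}
\end{align}

\begin{lemma}\label{Lem:concave}
There is $t_0>0$ such that, for all small $\rho,\eps$ and all
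$u\in\sU_\eps(\rho)$:
\begin{enumerate}
\item[(i)] $f_u'(t_2)-f_u'(t_1)\le-c_0(t_2-t_1)$ for $-t_0\le t_1<t_2\le t_0$;
\item[(ii)] $f_u$ has a unique maximum point $t(u)$ in $[-t_0,t_0]$; it is
interior, and $c_0|t(u)|\le|f_u'(0)|$;
\item[(iii)] the arc $\Theta([-t_0,t_0],u)$ meets $\mathcal P_a$, and
$\|\Theta(t,u)-u\|+d_a(u)\le\rho_0$ on it.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails for arbitrarily small $t_0,\rho,\eps$, then it fails at points
$t_n\pm h_n\to0$, for a sequence $(u_n)$ as in \eqref{eq:limit}. Put
$\Theta_n^\pm=\Theta(t_n\pm h_n,u_n)$ and $\psi_n=\partial_t\Theta(t_n,u_n)$.
Then
\[
 \Theta_n^+-\Theta_n^-=2\psi_n\sin h_n,\qquad
 \partial_t\Theta(t_n\pm h_n,u_n)=\psi_n\cos h_n\mp\Theta(t_n,u_n)\sin h_n .
\]
Since $\int\Theta\,\partial_t\Theta=0$, we may compute $f_{u_n}'$ with
$L_n(v)=J'_{\eps_n}(v)-(V(y)-\omega_w)v$ in place of $J'_{\eps_n}(v)$. By
\eqref{eq:limit}, $L_n(\Theta_n^\pm)\to0$. Hence
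\[
 \frac{f_{u_n}'(t_n+h_n)-f_{u_n}'(t_n-h_n)}{2\sin h_n}
 =\cos h_n\,\frac{(L_n(\Theta_n^+)-L_n(\Theta_n^-))[\psi_n]}{2\sin h_n}+o(1).
\]
After translation by $-z(u_n)$, we have $\Theta_n^\pm\to w$ and
$\psi_n\to X(w)$ strongly. By Lemma~\ref{Lem:secant}(i), the upper limit of the
right side is at most $\mathcal Q_w(X(w))\le-2c_0$. This contradiction proves
(i).

Decrease $t_0$ so that $\|\Theta(t,u)-u\|\le\rho_0/2$ for $|t|\le t_0$, and so
that $\pm P_0(\Theta(\pm t_0,w))\le-c_0t_0$ for $w\in\G$. These signs persist
for small $d_a(u)$, which gives (iii). By \eqref{eq:limit},
$|f_u'(0)|<c_0t_0$ for small $\rho,\eps$. Thus (ii) follows from (i).
\end{proof}

\subsection{The reflected energy}

Write $\widehat u=\Theta(t(u),u)$ and define
\[
 F_\eps(u)=2J_\eps(\widehat u)-J_\eps(u),\qquad
 E_\eps(u)=F_\eps(u)-m_a-\frac a2V(\pi_\eps(u)).
\]
Let $e_0>0$. By \eqref{eq:Omega}, \eqref{eq:limit},
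Lemma~\ref{Lem:concave}(ii), and $\omega_w\ge\kappa_a^-$, we can fix
$\rho,\eps_0>0$ so that Lemma~\ref{Lem:concave} applies and
\begin{equation}\label{eq:tube}
 \|\dd J_\eps(u)\|+\|\dd J_\eps(\widehat u)\|\le e_0,\qquad
 \lambda_\eps(u)\le V_*-2\sigma
\end{equation}
for $0<\eps\le\eps_0$ and $u\in\sU_\eps:=\sU_\eps(\rho)$. We take $e_0$ small
in terms of $\sigma$ and the constants in \eqref{eq:gram} and
Lemma~\ref{Lem:X}, as required in the proofs of Lemmas~\ref{Lem:F}
and~\ref{Lem:PS}.

\begin{lemma}\label{Lem:F}
The functional $F_\eps$ is $C^1$ on $\sU_\eps$, and
\[
 \frac{c_0}2|t(u)|\le|\dd F_\eps(u)[X(u)]|,\qquad
 \|\dd F_\eps(u)-\dd J_\eps(u)\|\le\varpi(|t(u)|).
\]
Here $\varpi$ is bounded and independent of $\eps$ and $u$, and
$\varpi(t)\to\varpi(0)=0$ as $t\to0$.
\end{lemma}

\begin{proof}
The maximizer $t(u)$ is unique, hence continuous in $u$. Put
$\widehat J(u)=f_u(t(u))$. The inequalities
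\[
 f_v(t(u))-f_u(t(u))\le\widehat J(v)-\widehat J(u)\le f_v(t(v))-f_u(t(v))
\]
show that $\widehat J$ is $C^1$ and that, with $t=t(u)$,
\[
 \dd\widehat J(u)[\varphi]
 =J_\eps'(\widehat u)\bigl[\varphi\cos t+\dd X(u)[\varphi]\sin t\bigr].
\]
The second estimate now follows from the uniform continuity of $J_\eps'$ on
bounded sets, which is uniform in $\eps$.

For $\varphi=X(u)$, the vector in brackets equals
$\partial_t\Theta(t,u)+(\dd X(u)[X(u)]+u)\sin t$. It is tangent to $S(a)$ at
$\widehat u$, and so is $\partial_t\Theta(t,u)$. Since $f_u'(t)=0$,
\eqref{eq:tube} gives $|\dd\widehat J(u)[X(u)]|\le Ce_0|t|$. Therefore
\[
 |\dd F_\eps(u)[X(u)]|\ge|f_u'(0)|-2Ce_0|t|\ge\frac{c_0}2|t|
\]
for small $e_0$.
\end{proof}

The next lemma says that the translates of $\G$ lie at the bottom of a valley
of $F_\eps$.

\begin{lemma}\label{Lem:well}
Let $\eps_n\to0$ and $u_n\in\sU_{\eps_n}$. Then
$\liminf E_{\eps_n}(u_n)\ge0$. Moreover, $E_{\eps_n}(u_n)\to0$ if and only if
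$d_a(u_n)\to0$.
\end{lemma}

\begin{proof}
If $d_a(u_n)\to0$, then $t(u_n)\to0$, and $E_{\eps_n}(u_n)\to0$ by
\eqref{eq:limit}.

In general, choose $|t_n|\le t_0$ with $\Theta(t_n,u_n)\in\mathcal P_a$. By
Lemma~\ref{Lem:concave}(i),
\[
 F_{\eps_n}(u_n)\ge J_{\eps_n}(\Theta(t_n,u_n))
 +\frac{c_0}2\bigl((t_n-t(u_n))^2+t(u_n)^2\bigr)
 \ge J_{\eps_n}(\Theta(t_n,u_n))+\frac{c_0}4t_n^2 .
\]
Let $v_n=\Theta(t_n,\widetilde u_n)$. Along a subsequence,
$\pi_{\eps_n}(u_n)\to y$, $v_n\rightharpoonup v$, and $\|r_n\|_2^2\to b$, where
$r_n=v_n-v$. The $v_n$ lie within distance $\rho_0$ of the compact set $\G$, so
$\limsup\|r_n\|\le\rho_0$. By \eqref{eq:small}, $P_0(r_n)\ge0$ for large $n$.
Lemma~\ref{Lem:split}(ii) gives $P_0(v)\le0$, and hence $K(v)\ge m_{a-b}$ by
\eqref{eq:K}. Splitting $J_0(v_n)=K(v_n)$ and the potential term, we obtain
\[
 J_{\eps_n}(\Theta(t_n,u_n))\ge K(v)+K(r_n)+\frac{a-b}2V(y)+\frac b2V_*+o(1).
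\]
With \eqref{eq:Omega} and \eqref{eq:slope}, this yields
\[
 E_{\eps_n}(u_n)\ge\bigl(K(v)-m_{a-b}\bigr)+K(r_n)+\sigma b
 +\frac{c_0}4t_n^2+o(1).
\]
The four terms on the right are nonnegative, which proves the first claim. If
$E_{\eps_n}(u_n)\to0$, then $b=0$, $r_n\to0$ in $H^s$, $t_n\to0$, and $v$ is a
ground state. Thus $\widetilde u_n\to v$ and $z(v)=0$. By Lemma~\ref{Lem:gs},
$v\in\G$.
\end{proof}

\subsection{Palais--Smale analysis with a barycenter constraint}

\begin{lemma}\label{Lem:PS}
Let $0<\eps_n\le\eps_0$, $u_n\in\sU_{\eps_n}$, and $\xi_n\in\R^N$ satisfy
\begin{equation}\label{eq:PS}
 \|\dd F_{\eps_n}(u_n)-\xi_n\cdot\dd\pi_{\eps_n}(u_n)\|\longrightarrow0 .
\end{equation}
Then $(\widetilde u_n)$ has a subsequence converging in $H^s$.
\end{lemma}

\begin{proof}
Evaluate \eqref{eq:PS} on $X(u_n)$. Lemmas~\ref{Lem:X} and~\ref{Lem:F} give
$t(u_n)\to0$, so \eqref{eq:PS} also holds with $J_{\eps_n}$ in place of
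$F_{\eps_n}$. Put $\mu_{n,j}=2\eps_n\xi_{n,j}/b_j(u_n)$. By \eqref{eq:dz} and
$\int\zeta_ju_n^2=0$,
\begin{equation}\label{eq:Wn}
\begin{gathered}
 (-\Delta)^su_n+W_nu_n-\cN'(u_n)\longrightarrow0\quad\text{in }H^{-s},\\
 W_n=V(\eps_nx)-\lambda_{\eps_n}(u_n)-\sum_j\mu_{n,j}\zeta_j .
\end{gathered}
\end{equation}
Testing with the tangent vector $\sum_j\mu_{n,j}\zeta_ju_n$ and using
\eqref{eq:gram} and \eqref{eq:tube}, we find $|\mu_n|\le Ce_0+o(1)$. For small
$e_0$ and large $n$, it follows that $W_n\ge\sigma$.

Along a subsequence, $\widetilde u_n\rightharpoonup v$, and the uniformly
bounded functions $T_{-z(u_n)}W_n$ converge pointwise. Put
$r_n=\widetilde u_n-v$; as before, $\limsup\|r_n\|\le\rho_0$. By
Lemma~\ref{Lem:split}(ii) and (iii),
$\cN'(\widetilde u_n)[r_n]=B_p(r_n)+B_q(r_n)+o(1)$. Test the translated
equation \eqref{eq:Wn} with $r_n$ and use \eqref{eq:small}:
\[
 A(r_n)+\sigma\|r_n\|_2^2\le B_p(r_n)+B_q(r_n)+o(1)\le\tfrac12A(r_n)+o(1).
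\]
Hence $r_n\to0$ in $H^s$.
\end{proof}

\begin{lemma}\label{Lem:mult}
Let $V$ be Lipschitz on $\R^N$ and $C^1$ in $\Omega$. Suppose that
$\eps_n\to0$, $u_n\in\sU_{\eps_n}$, $\pi_{\eps_n}(u_n)\to y\in\Omega$, and
$\dd F_{\eps_n}(u_n)=\xi_n\cdot\dd\pi_{\eps_n}(u_n)$. Then
$\xi_n\to\frac a2\nabla V(y)$.
\end{lemma}

\begin{proof}
Now $t(u_n)=0$, so the equation in \eqref{eq:Wn} holds exactly. For large $n$,
$W_n$ is bounded and Lipschitz and $W_n\ge\sigma$. Lemma~\ref{Lem:transl} gives
\[
 \eps_n\int(\partial_jV)(\eps_nx)u_n^2=\mu_{n,j}b_j(u_n)=2\eps_n\xi_{n,j}.
\]
Thus $\xi_n=\frac12\int\nabla V(\eps_nx+\pi_{\eps_n}(u_n))\,\widetilde u_n^2$.
By Lemma~\ref{Lem:PS}, $(\widetilde u_n)$ is relatively compact in $L^2$.
Dominated convergence finishes the proof.
\end{proof}

\section{Multiplicity and concentration}\label{Sec5}

Fix $\delta>0$, and let $\eta>0$ be a small number to be chosen. We treat both
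hypotheses with one notation.

Under (V1), decreasing $\delta$ only strengthens Theorem~\ref{Thm:main}. We may
therefore assume that $D:=M_\delta$ lies in $\Lambda$ and satisfies
$\max_DV<V_*+\kappa_a^-$. In this case we set
\[
 D_0=M,\qquad D^-=\emptyset,\qquad g_0\equiv1,\qquad g_1\equiv-1,\qquad
 \chi\equiv V_0 .
\]
Under (V2), we set $D_0=D$. Since $V(M)$ is compact and has measure zero, there
is $\chi\in C^1(\R)$ with
\begin{equation}\label{eq:chi}
 0\le\chi'<1,\qquad \chi'=0\text{ near }V(M),\qquad
 |\chi(t)-t|\le\eta/a\ \text{ on }V(D).
\end{equation}
In both cases, choose a bounded open set $\Omega$ with
$D\subset\Omega\subset\Lambda$ which satisfies \eqref{eq:Omega} for some
$\sigma>0$. Fix $w_0\in\G$ and define
\[
 H_\eps=F_\eps-m_a-\frac a2\chi(V\circ\pi_\eps),\qquad
 \Gamma_\eps(y)=T_{y/\eps}w_0,
\]
\[
 \sW_\eps=\{u\in\sU_\eps:\pi_\eps(u)\in D,\ H_\eps(u)\le\eta\}.
\]
Then $H_\eps$ is $C^1$ on $\sU_\eps$, and $\pi_\eps(\Gamma_\eps(y))=y$.

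\begin{lemma}\label{Lem:W}
One can fix $\eta>0$ so that the following holds for all small $\eps$. The set
$\sW_\eps$ is closed in $H^s$ and contains $\Gamma_\eps(D_0)$. For each
$u\in\sW_\eps$ there is $w\in\G$ with
\[
 \|\widetilde u-w\|+|\lambda_\eps(u)-V(\pi_\eps(u))+\omega_w|<\delta/2 .
\]
Under \textnormal{(V1)}, also $\dist(\pi_\eps(u),M)<\delta/2$.
\end{lemma}

\begin{proof}
In both cases $E_\eps\le2\eta$ on $\sW_\eps$. By Lemma~\ref{Lem:well},
$d_a\to0$ uniformly on $\sW_\eps$ as $(\eta,\eps)\to(0,0)$. With
\eqref{eq:limit}, this gives the displayed estimate. It also gives
$d_a\le\rho/2$ on $\sW_\eps$, so $\sW_\eps$ is closed.

Under (V1), Lemma~\ref{Lem:well} gives $E_\eps\ge-\eta$ for small $\eps$. Hence
$V\circ\pi_\eps\le V_0+4\eta/a$ on $\sW_\eps$, and the last assertion follows
for small $\eta$. Finally, $E_\eps\circ\Gamma_\eps\to0$ uniformly on $D_0$, and
$|H_\eps-E_\eps|\le\eta/2$ on $\Gamma_\eps(D_0)$. Thus
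$\Gamma_\eps(D_0)\subset\sW_\eps$ for small $\eps$.
\end{proof}

Call $i\in\{0,1\}$ \emph{active} at $u$ if $g_i(\pi_\eps(u))=0$. For
$u\in\sW_\eps$, let $\mathcal C(u)$ be the convex hull of $\dd F_\eps(u)$,
$\dd H_\eps(u)$, and the forms $\dd(g_i\circ\pi_\eps)(u)$ with $i$ active. Put
\[
 \varsigma(u)=\dist(0,\mathcal C(u)),\qquad
 Z_\eps=\{u\in\sW_\eps:\varsigma(u)=0\}.
\]
An index which is inactive at $u$ is inactive nearby, so $\varsigma$ is lower
semicontinuous.

\begin{lemma}\label{Lem:Z}
For all small $\eps$:
\begin{enumerate}
\item[(i)] if $u\in Z_\eps$, then $\dd J_\eps(u)=0$, no index is active at $u$,
$\pi_\eps(u)$ is an interior point of $D$, and
$\dist(\pi_\eps(u),M)<\delta/2$;
\item[(ii)] every sequence $(u_n)\subset\sW_\eps$ with $\varsigma(u_n)\to0$ has
a subsequence converging to a point of $Z_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (V1) we have $\varsigma=\|\dd F_\eps\|$. Both claims then follow from
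Lemmas~\ref{Lem:F}, \ref{Lem:PS}, and~\ref{Lem:W}, since $z$ is bounded on
$\sW_\eps$. Assume (V2). The elements of $\mathcal C(u)$ have the form
\begin{equation}\label{eq:hull}
 (k+l)\,\dd F_\eps(u)-\xi\cdot\dd\pi_\eps(u),\qquad
 \xi=\Big(\frac a2\,l\,\chi'(V)\nabla V-\sum_ik_i\nabla g_i\Big)(\pi_\eps(u)),
\end{equation}
where $k,l,k_0,k_1\ge0$ have sum $1$, and $k_i=0$ for inactive $i$.

(i) Let $\eps_n\to0$ and $u_n\in Z_{\eps_n}$, and choose coefficients for which
\eqref{eq:hull} vanishes. By \eqref{eq:block} and \eqref{eq:gram}, the
coefficient of $\dd F_{\eps_n}(u_n)$ is positive. Along a subsequence,
$\pi_{\eps_n}(u_n)\to y\in D$ and the coefficients converge to some
$k,l,k_0,k_1$. By Lemma~\ref{Lem:mult}, the vectors $\xi$ in \eqref{eq:hull}
tend to $(k+l)\frac a2\nabla V(y)$. Hence
\[
 \frac a2\bigl(k+l-l\chi'(V(y))\bigr)\nabla V(y)+\sum_ik_i\nabla g_i(y)=0,
\]
where $k_i=0$ unless $g_i(y)=0$. Since $\chi'<1$, the coefficients here are
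nonnegative and not all zero. By \eqref{eq:block}, neither $g_i$ vanishes at
$y$. Therefore $\nabla V(y)=0$, that is, $y\in M$. For large $n$, no index is
active at $u_n$, and $\chi'(V(\pi_{\eps_n}(u_n)))=0$ by \eqref{eq:chi}. So
$\dd F_{\eps_n}(u_n)=0$, and Lemma~\ref{Lem:F} gives $\dd J_{\eps_n}(u_n)=0$.
Since the sequence was arbitrary, (i) holds for all small $\eps$.

(ii) Fix $\eps$ and choose forms \eqref{eq:hull} at $u_n$ which tend to zero.
Suppose that $k+l\to0$ along a subsequence. As $\dd F_\eps$ is bounded,
\eqref{eq:gram} gives $\xi\to0$. In the limit, a convex combination of the
gradients of the vanishing $g_i$ is zero at a point of $D$, contrary to
\eqref{eq:block}. So we can divide by $k+l$ and apply Lemma~\ref{Lem:PS}.
Since $z(u_n)$ is bounded, a subsequence of $(u_n)$ converges. Its limit lies
in $Z_\eps$ by lower semicontinuity.
\end{proof}

\begin{lemma}\label{Lem:count}
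For all small $\eps$, the set $Z_\eps$ has at least $\cat_{D,D^-}(D_0)$
elements.
\end{lemma}

\begin{proof}
We may assume that $Z_\eps=\{u_1,\dots,u_n\}$ is finite, possibly empty. Put
$\varrho(u)=\min\{1,\dist(u,Z_\eps)\}$. Balls $B(u,\epsilon)$ are taken in
$S(a)$ with the $H^s$ distance.

We first build a flow. For $u\in\sW_\eps\setminus Z_\eps$, the element of least
norm in $\mathcal C(u)$ determines a unit tangent vector on which every form in
$\mathcal C(u)$ is at least $\varsigma(u)$. Extend it by orthogonal projection
onto the nearby tangent spaces. On a small open neighborhood
$O_u\subset\sU_\eps\cap B(u,\varrho(u)/2)$, inactive indices remain inactive,
and the derivatives of $F_\eps$, $H_\eps$, and the active $g_i\circ\pi_\eps$
along this field exceed $\varsigma(u)/2$. Glue these fields with a locally
Lipschitz partition of unity and multiply by $\varrho$. We obtain a locally
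Lipschitz tangent field $Y$ on $\bigcup_uO_u$ with
\[
 \|Y\|\le\varrho,\qquad \dd H_\eps[Y]>0,\qquad
 \dd(g_i\circ\pi_\eps)[Y]>0\ \text{ where }i\text{ is active}.
\]
Since $\varrho\le\frac32\varrho(u)$ on $O_u$, Lemma~\ref{Lem:Z}(ii) gives, for
each $\epsilon>0$,
\begin{equation}\label{eq:descent}
 \dd F_\eps[Y]\ge c(\epsilon)>0\quad\text{where }\varrho\ge\epsilon .
\end{equation}

Set $Y=0$ on $Z_\eps$, and let $\Psi$ be the flow of $-Y$. Because
$\|Y\|\le\varrho$, no nonconstant trajectory reaches $Z_\eps$ in finite time,
and $\Psi$ is continuous also at $Z_\eps$. The set $\sW_\eps$ is closed. By the
sign conditions on $Y$, and by the last assertion of Lemma~\ref{Lem:W} under
(V1), a trajectory starting in $\sW_\eps$ exists and stays in $\sW_\eps$ until
$g_0\circ\pi_\eps$ vanishes.

For $y\in D_0$, write $\Psi_y(t)=\Psi(t,\Gamma_\eps(y))$, and let
$T(y)\in[0,\infty]$ be the first time at which $g_0(\pi_\eps(\Psi_y(t)))=0$.
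The function $T$ is lower semicontinuous. Since the crossing is transversal,
$U_0=\{T<\infty\}$ is open in $D_0$ and $T$ is continuous on it. The map
$(t,y)\mapsto\pi_\eps(\Psi_y(tT(y)))$, $0\le t\le1$, deforms $U_0$ in $D$ into
$D^-$ and fixes $D_0\cap D^-$.

Choose $\epsilon\in(0,1)$ so that the balls $B(u_j,3\epsilon)$ are disjoint
subsets of $\sU_\eps$, each mapped by $\pi_\eps$ into a Euclidean ball
contained in $D$. This is possible by Lemma~\ref{Lem:Z}(i). Then choose
$\epsilon'<\epsilon$ so that the oscillation of $F_\eps$ on each
$B(u_j,\epsilon')$ is less than $\epsilon\,c(\epsilon)$. By
\eqref{eq:descent}, crossing the annulus between the radii $\epsilon$ and
$2\epsilon$ lowers $F_\eps$ by at least $\epsilon\,c(\epsilon)$. Hence a
trajectory stays in $B(u_j,2\epsilon)$ between any two visits to
$B(u_j,\epsilon')$. Define the relatively open sets
\[
 U_j=\{y\in D_0:\Psi_y(t)\in B(u_j,\epsilon')\text{ for some }0\le t<T(y)\},
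 \qquad1\le j\le n .
\]
Since $F_\eps$ is bounded, \eqref{eq:descent} shows that every $y$ with
$T(y)=\infty$ lies in some $U_j$. So $U_0,\dots,U_n$ cover $D_0$.

A visiting time for $y\in U_j$ is also a visiting time for all nearby points.
A partition of unity on $U_j$ therefore gives a continuous function
$t_j(y)<T(y)$ which is a convex combination of visiting times for $y$. Thus
$\Psi_y(t_j(y))\in B(u_j,2\epsilon)$. The map
$(t,y)\mapsto\pi_\eps(\Psi_y(t\,t_j(y)))$ deforms $U_j$ in $D$ into a Euclidean
ball contained in $D$. So $U_j$ is contractible in $D$, and
$\cat_{D,D^-}(D_0)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $u\in Z_\eps$ and $\lambda=\lambda_\eps(u)$. By Lemma~\ref{Lem:Z}(i),
\[
 (-\Delta)^su+(V(\eps x)-\lambda)u=\cN'(u),
\]
and $\lambda\le V_*-2\sigma$ by \eqref{eq:tube}. Lemma~\ref{Lem:hardy} gives
$u>0$, so $(u,\lambda)$ solves \eqref{eq:main}. Lemmas~\ref{Lem:W}
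and~\ref{Lem:Z}(i) give \eqref{eq:conc} with $z=z(u)$. Lemma~\ref{Lem:count}
gives the number of solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $\Lambda$ be a small bounded open neighborhood of $M$ with $\nabla V\ne0$
on $\overline\Lambda\setminus M$, and let $h>0$ be small.

(i) Let $M=\{x_0\}$. Take a smooth $\vartheta:\R^N\to[0,1]$ equal to $0$ near
$x_0$ and to $1$ near $\partial\Lambda$. For small $h$ we have
$3h|\nabla\vartheta|\le\frac12|\nabla V|$ on $\Lambda$. Put
\[
 g_0=V-V_0+h,\qquad g_1=V-V_0-h+3h\vartheta .
\]
On $D$ we have $\vartheta\le2/3$, so $D$ is compact. Condition (V2) holds with
$e=\nabla V(x)$. The pair $(D,D^-)$ is a Gromoll--Meyer pair for $x_0$, so its
homology groups are the critical groups of $V$ at $x_0$
\cite[Chapter~I, \S5]{Chang}. These do not all vanish. Hence $D$ cannot be
deformed into $D^-$ with $D^-$ fixed, and $\cat_{D,D^-}(D)\ge1$.

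(ii) Put $g_0=V-V_0+h$ and $g_1\equiv-1$. Then (V2) holds, and $D$ is a compact
orientable manifold with boundary $D^-$. It shrinks to $M$ as $h\downarrow0$.
Let $k$ be the cup-length of $M$. By continuity of \v Cech cohomology, for
small $h$ there are classes $x_1,\dots,x_k\in H^*(D)$ of positive degree with
nonzero product. Lefschetz duality gives $x_0\in H^*(D,D^-)$ with
$x_0x_1\cdots x_k\ne0$. If $D$ had a cover $U_0,\dots,U_k$ as in the definition
of relative category, each $x_j$ would lift to $H^*(D,U_j)$, and the product
would vanish. So $\cat_{D,D^-}(D)\ge k+1$.

In both cases Theorem~\ref{Thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
Testing the equation with $u_n$ shows that the multipliers satisfy
$\lambda_n\to V(y)-\omega_w$. Fix $x_0\in\R^N$ and $\varphi\in C_c^\infty$ with
$\|\varphi\|_2=1$. Apply \eqref{eq:hardy} to $T_{x_0/\eps_n}\varphi$, with
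$W=V(\eps_n\,\cdot)-\lambda_n$. This gives
\[
 \lambda_n\le A(\varphi)+\int V(x_0+\eps_nx)\varphi^2 .
\]
Let $n\to\infty$ and take the infimum over $\varphi$ and $x_0$. We obtain
$V(y)-\omega_w\le V_*$, and $\omega_w\le\kappa_a^+$ by Theorem~\ref{Thm:aut}.
\end{proof}

\end{document}
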